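\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\fillin}{\operatorname{\mathsf{fill\text{-}in}}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\cke}{\textnormal{\textsc{Chordal}}-ke}
\newcommand{\IS}{\textnormal{\textsc{Independent Set}}\xspace}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{The kernelization complexity of Independent Set\\ on almost chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

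\begin{abstract}
A graph belongs to $\cke$ if it has a chordal supergraph with at most $k$ additional edges. Fomin and Golovach solved \IS on these graphs in time $2^{\Oh(\sqrt{k}\log k)}\cdot n^{\Oh(1)}$ and asked whether the problem has a polynomial kernel, or at least a polynomial Turing kernel. We answer both questions. There is no polynomial kernel unless $\NP=\coNP$. There is a polynomial Turing kernel, and it makes only $\Oh(k^2)$ queries.

The second result shows that the first cannot be proved by an OR-composition, or by any other argument that applies to oracle communication protocols, unless $\coNP\subseteq\NP/\poly$. To our knowledge, this is the first natural problem shown to have a protocol of polynomial cost and no polynomial kernel. We prove the lower bound through a general criterion, the existence of a \emph{lookup reduction}.

We also locate the optimal kernel size. We construct a kernel of size $2^{\Oh(k^{1/3}\log k)}$, and we prove that a kernel of size $2^{\Oh(k^{1/3-\varepsilon})}$ would give Arthur--Merlin proofs of length $2^{\Oh(s^{1-3\varepsilon})}$ for the unsatisfiability of circuits of size $s$. If no such proofs exist, then the optimal exponent of $k$ is $1/2$ for the running time and $1/3$ for the kernel size.
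\end{abstract}

\section{Introduction}\label{sec:intro}

A maximum independent set of a chordal graph can be found greedily~\cite{Gavril72}. Suppose that an $n$-vertex graph $G$ is only $k$ missing edges away from being chordal. The difficulty of \IS on $G$ is then caused by at most $k$ pairs of vertices, and one may hope to strip off the rest of the graph in polynomial time. How small can the remaining instance be made?

Fomin and Golovach~\cite{FominG21} raised this question in their study of the class $\cke$ of such graphs. They gave polynomial kernels for \IS when the $k$ additional edges produce an interval graph or a split graph. For the whole class they left open the existence of both a polynomial kernel and a polynomial Turing kernel. The best general bound on the kernel size that we know of is $2^{\Oh(\sqrt{k}\log k)}$, which follows from the running time of their algorithm. Our results are the following.

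\medskip\noindent\emph{Turing kernelization}. \IS on $\cke$ can be solved in polynomial time with at most $16k^2$ oracle queries, each of size $k^{\Oh(1)}$ (Theorem~\ref{thm:turing}). Thus the \emph{total} size of the queries is polynomial in $k$. This is unusual for a problem without a polynomial kernel. The standard lower bounds use OR-compositions, and Dell and van Melkebeek~\cite{DellM14} showed that these exclude every interaction with an oracle in which only $k^{\Oh(1)}$ bits are sent. So no NP-hard language OR-composes into our problem unless $\coNP\subseteq\NP/\poly$ (Corollary~\ref{cor:nocomp}).

\medskip\noindent\emph{A lower bound without composition}. Nevertheless, the problem has no polynomial kernel, and no polynomial compression into any language, unless $\NP=\coNP$ (Theorem~\ref{thm:nopoly}). Hence the method of OR-compositions is incomplete, already for \IS and \textsc{Vertex Cover} under a classical structural parameter. A composition packs many hard instances into one. Our graphs contain only a few hard instances, together with a long table, and the answers to the hard instances determine which entry of the table matters. An algorithm with an oracle can find that entry. A kernelization algorithm has to shorten the table without knowing it. The lower bound holds for every problem that can express such a lookup (Theorem~\ref{thm:lookup}).

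\medskip\noindent\emph{The optimal kernel size}. We give a kernel of size $2^{\Oh(k^{1/3}\log k)}$ (Theorem~\ref{thm:kernel}). Conversely, a compression of size $f(k)$ gives Arthur--Merlin proofs of length polynomial in $s$ and $f(\Oh(s^3))$ for the unsatisfiability of circuits of size $s$ (Theorem~\ref{thm:exp}). Both statements are unconditional. Unless there are such proofs of length $2^{\Oh(s^{1-\delta})}$ for some $\delta>0$, the optimal kernel size is $2^{k^{1/3\pm o(1)}}$, while the optimal running time is $2^{k^{1/2\pm o(1)}}\cdot n^{\Oh(1)}$ (Corollary~\ref{cor:tight}). The cube root has the same origin in both bounds: $s$ hard pieces with $s$ vertices each miss about $s^3$ edges, and they can address a table with $2^{s}$ entries.

\medskip\noindent\textbf{Previous work.} \textsc{Weighted Independent Set} has no polynomial kernel on $\cke$ unless $\coNP\subseteq\NP/\poly$. This is derived in~\cite{FominG21} from a theorem of Jansen and Bodlaender~\cite{JansenB13}, and the weights are essential there. The unweighted problem has no polynomial kernel, under the same assumption, when parameterized by the number of vertex deletions to a clique~\cite{BodlaenderJK14}, but that parameter does not bound the number of missing edges.

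The composition method is due to Bodlaender, Downey, Fellows and Hermelin~\cite{BodlaenderDFH09} and Fortnow and Santhanam~\cite{FortnowS11}, and was developed further in~\cite{BodlaenderJK14,DellM14,Drucker15}. Fluschnik, Heeger and Hermelin~\cite{FluschnikHH21} used it to bound the number of queries of Turing kernels from below. Witteveen, Bottesch and Torenvliet~\cite{WitteveenBT19} separated ordinary kernels from several kinds of Turing kernels, using problems constructed for that purpose.

Our lower bounds use collisions of the compression algorithm, and this idea has several precedents. Harnik and Naor~\cite{HarnikN10} obtained collision-resistant hash functions by compressing a formula that reads a string at a hidden position. The closest work is the recent preprint~\cite{Uniform26}, which turns collisions into certificates of unsatisfiability and shows that OR- and AND-compression of satisfiability imply $\NP=\coNP$. A table indexed by a hashed witness is used in~\cite{FVS26} for a lower bound on \textsc{Feedback Vertex Set}. Recovering a unique witness from partial information about NP queries is familiar from the study of membership comparable sets~\cite{Sivakumar99}. What distinguishes our setting is that the table sees only the yes/no answers to the hard instances and never a witness. This restriction is what allows the lower bound to coexist with Theorem~\ref{thm:turing}.

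\medskip\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects definitions and the known results that we use. Section~\ref{sec:turing} extends the greedy algorithm to $\cke$ and gives the Turing kernel. The subexponential kernel is constructed in Section~\ref{sec:kernel}. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.} Graphs are finite and simple, and $n$ is the number of vertices of the input graph. We write $G[S]$ for the subgraph induced by $S$ and $N_G[S]$ for the set of vertices that are in $S$ or have a neighbor in $S$. The maximum size of an independent set of $G$ is $\alpha(G)$.

\medskip\noindent\textbf{Graph classes.} A graph is \emph{chordal} if all its induced cycles are triangles. Equivalently, it has a \emph{perfect elimination ordering}, in which the later neighbors of every vertex form a clique. Such an ordering can be found in polynomial time~\cite{Golumbic80}. A \emph{triangulation} of $G$ is a chordal supergraph on the same vertices, and $\fillin(G)$ is the least number of additional edges in a triangulation. So $G\in\cke$ means $\fillin(G)\le k$. Restricting a triangulation to subsets of the vertices gives the following.

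\begin{observation}\label{obs:additive}
If $V_1,\dots,V_p\subseteq V(G)$ are pairwise disjoint, then $\sum_{i}\fillin(G[V_i])\le\fillin(G)$.
\end{observation}

\begin{proposition}[\cite{NatanzonSS00}]\label{prop:approx}
Given $G$ and $k$, one can in polynomial time either conclude that $\fillin(G)>k$ or find a triangulation of $G$ with at most $8k^2$ additional edges.
\end{proposition}

\begin{proposition}[\cite{FominV13,FominG21}]\label{prop:fpt}
Given $G$ and an integer $\tau\ge2$, one can in time $2^{\Oh(\sqrt{\tau}\log\tau)}\cdot n^{\Oh(1)}$ decide whether $\fillin(G)\le\tau$ and, if so, compute $\alpha(G)$.
\end{proposition}

\noindent\textbf{Elimination forests.} Let $H$ be a chordal graph with a fixed perfect elimination ordering. In the \emph{elimination forest} of $H$, the parent of a vertex is its earliest later neighbor, and vertices without later neighbors are roots. We denote by $C_v$ the set of descendants of $v$, including $v$. The next property is standard.

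\begin{observation}\label{obs:forest}
If $uv\in E(H)$ and $u$ precedes $v$, then $v$ is an ancestor of $u$, and $v$ is adjacent in $H$ to all other vertices of the forest path from $u$ to $v$.
\end{observation}

\begin{proof}
If the parent of $u$ is not $v$, then it precedes $v$ and is adjacent to $v$, because both are later neighbors of $u$. Repeat the argument with the parent in place of $u$.
\end{proof}

An \emph{antichain} is a set of vertices none of which is a proper ancestor of another. A set $D$ is \emph{closed} if $C_u\subseteq D$ for all $u\in D$. A vertex of a set is \emph{topmost} if the set contains no proper ancestor of it. A closed set is the disjoint union of the sets $C_u$ over its topmost vertices $u$. By Observation~\ref{obs:forest}, no edge of $H$ joins two of these sets.

\medskip\noindent\textbf{Parameterized Complexity and Kernelization.} An instance of \IS on $\cke$ is a triple $(G,\ell,k)$ with the promise that $\fillin(G)\le k$, and the question is whether $\alpha(G)\ge\ell$. Our algorithms assume, without loss of generality, that $2\le k\le n^2$ and $0\le\ell\le n$. They do not need a triangulation in the input, and our lower bounds hold even if one is given.

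A \emph{compression} of size $f$ is a deterministic polynomial-time algorithm that maps each instance with parameter $k$ to a string of at most $f(k)$ bits, so that a yes-instance and a no-instance never get the same string. We take $f$ to be nondecreasing with positive integer values. A compression is a \emph{kernel} if its output is an equivalent instance of the same problem. A \emph{polynomial Turing kernel} is a polynomial-time algorithm that solves the problem using an oracle for instances of size $k^{\Oh(1)}$. Since \IS is NP-complete and every $N$-vertex graph has fill-in at most $N^2$, we have the following.

\begin{observation}\label{obs:np}
For every fixed language in $\NP$, an instance with $b$ bits can be transformed in polynomial time into an equivalent instance of \IS on $\cke$ of size $b^{\Oh(1)}$.
\end{observation}

In an \emph{oracle communication protocol}, a polynomial-time player who holds the input decides it with the help of a computationally unbounded player who does not. The \emph{cost} is the number of bits sent by the first player.

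\begin{proposition}[\cite{DellM14}]\label{prop:dvm}
Let $L$ be a language and let $p$ be a polynomially bounded function. Suppose that a protocol of cost $\Oh(p(s)\log p(s))$ decides whether at least one of $p(s)$ strings of length at most $s$ is in $L$. Then $L\in\coNP/\poly$.
\end{proposition}

An \emph{OR-cross-composition}~\cite{BodlaenderJK14} of $L$ uses a polynomial-time equivalence relation that has $s^{\Oh(1)}$ classes on the strings of length at most $s$. It maps $p$ equivalent strings of length at most $s$, in polynomial time, to an instance with parameter $(s+\log p)^{\Oh(1)}$. This is a yes-instance exactly when one of the strings is in $L$.

\medskip\noindent\textbf{Circuits and proofs.} Circuits are Boolean with fan-in at most two, and their size counts both inputs and gates. We say that unsatisfiability has \emph{Arthur--Merlin proofs of length $g(s)$} if there is a polynomial-time verifier with the following behavior. It reads a circuit $\psi$ of size $s$, a random string $\rho$ of length $s^{\Oh(1)}$, and a proof. If $\psi$ is unsatisfiable, then for every $\rho$ it accepts some proof of length at most $g(s)$. If $\psi$ is satisfiable, then for at least two thirds of the strings $\rho$ it accepts no proof.

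\begin{proposition}[\cite{IshaiKOS08}]\label{prop:hash}
For every $m$ there is a pairwise independent family of functions $\{0,1\}^m\to\{0,1\}^m$ such that a circuit of size $\Oh(m)$ for a random member can be sampled in time $m^{\Oh(1)}$.
\end{proposition}

\section{Turing kernelization on $\cke$}\label{sec:turing}

The following notation is used in this section and the next one. Given $(G,\ell,k)$, we apply Proposition~\ref{prop:approx} to get a triangulation $H$ of $G$, and we fix an elimination forest of $H$. Let $X$ be the set of end-vertices of the edges in $E(H)\setminus E(G)$, and let $x=|X|\le16k^2$.

Call a vertex $v$ \emph{critical} if $\alpha(G[C_v])>\alpha(G[C_v\setminus\{v\}])$. The two numbers then differ by one. Let $P$ be the set of critical vertices. This set need not be independent, but it has the right size in every closed set.

\begin{lemma}\label{lem:count}
For every closed set $D$, $\alpha(G[D])=|P\cap D|$.
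\end{lemma}

\begin{proof}
We use induction on $|D|$, the empty set being trivial. Let $v$ be a topmost vertex of $D$. Then $D\setminus\{v\}$ is closed, and $G$ has no edge between $C_v$ and $D\setminus C_v$. Hence $\alpha(G[D])-\alpha(G[D\setminus\{v\}])$ is $1$ if $v\in P$ and $0$ otherwise.
\end{proof}

To recognize critical vertices, we treat a group of vertices held together by the additional edges as if it were one vertex.

\begin{definition}\label{def:cluster}
A \emph{cluster at $v$} is a set $S\subseteq C_v$ such that $v\in S$, $S$ is independent in $G$, and $H[S]$ is connected. We put $D(v,S)=C_v\setminus N_H[S]$.
\end{definition}

No edge of $H[S]$ belongs to $G$, so a cluster with at least two vertices lies in $X$. Thus $\{v\}$ is the only cluster at a vertex $v\notin X$, and every cluster at a vertex of $X$ is a subset of $X$.

\begin{lemma}\label{lem:closed}
Let $S$ be a cluster at $v$. Then $D(v,S)$ is closed, and each of its topmost vertices is a topmost vertex of $D(a,\{a\})$ for some $a\in S$.
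\end{lemma}

\begin{proof}
We first show the following.
\begin{quote}
$(*)$ If $w\in C_v\setminus S$ and $C_w$ meets $N_H[S]$, then $w$ is adjacent in $H$ to one of its ancestors in~$S$.
\end{quote}
Let $y\in C_w\cap N_H[S]$. The set $S\cup\{y\}$ is connected in $H$, and it contains $y\in C_w$ and $v\notin C_w$. So $H$ has an edge $y'a$ with $y'\in C_w$ and $a\in S\setminus C_w$. By Observation~\ref{obs:forest}, $a$ is an ancestor of $y'$. As $a\notin C_w$, the forest path from $y'$ to $a$ passes through $w$, and the same observation gives $wa\in E(H)$. This proves $(*)$.

By $(*)$, if $w\in D(v,S)$ then $C_w$ avoids $N_H[S]$. So $D(v,S)$ is closed. Now let $u$ be a topmost vertex of $D(v,S)$. Since $u\ne v$, it has a parent $w$, and $w\in C_v\cap N_H[S]$. If $w\in S$, let $a=w$. Otherwise let $a$ be the ancestor given by $(*)$. The closed set $D(a,\{a\})$ contains $u$ but not its parent, so $u$ is topmost in it.
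\end{proof}

\begin{lemma}\label{lem:rec}
For every vertex $v$,
\begin{equation}\label{eq:alpha}
\alpha(G[C_v])=\max\Big\{\alpha(G[C_v\setminus\{v\}]),\ \max_{S}\big(|S|+\alpha(G[D(v,S)])\big)\Big\},
\end{equation}
where $S$ ranges over the clusters at $v$. Consequently, with $P_v=P\cap(C_v\setminus\{v\})$, the vertex $v$ is critical if and only if some cluster $S$ at $v$ satisfies
\begin{equation}\label{eq:test}
|S|>|P_v\cap N_H[S]|.
\end{equation}
\end{lemma}

\begin{proof}
The union of a cluster $S$ at $v$ and an independent set of $G[D(v,S)]$ is independent in $G$. So the left side of \eqref{eq:alpha} is at least the right side. Conversely, let $I$ be a maximum independent set of $G[C_v]$. If $v\notin I$, the first term is at least $|I|$. Otherwise let $S$ be the vertex set of the component of $H[I]$ that contains $v$. Then $S$ is a cluster at $v$ and $I\setminus S\subseteq D(v,S)$, so the second term is at least $|I|$.

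By Lemmas~\ref{lem:count} and~\ref{lem:closed}, $\alpha(G[C_v\setminus\{v\}])=|P_v|$ and $\alpha(G[D(v,S)])=|P_v|-|P_v\cap N_H[S]|$. This gives the second statement.
\end{proof}

For $v\notin X$, the lemma says that $v$ is critical exactly when none of its earlier neighbors is critical. This is Gavril's greedy rule~\cite{Gavril72}. Only the vertices of $X$ need an oracle.

\begin{theorem}\label{thm:turing}
\IS on $\cke$ has a polynomial Turing kernel that makes at most $16k^2$ queries.
\end{theorem}

\begin{proof}
We decide which vertices are critical, following the elimination ordering. When we reach $v$, the set $P_v$ is known. If $v\notin X$, we test \eqref{eq:test} for $S=\{v\}$.

Let $v\in X$ and put $X_v=\{a\in X\cap C_v\mid |P_v\cap N_H[a]|<x\}$. A cluster at $v$ has at most $x$ vertices, so if it satisfies \eqref{eq:test} then it is contained in $X_v$. The existence of such a cluster is therefore determined by $v$, $G[X_v]$, $H[X_v]$ and the sets $P_v\cap N_H[a]$ for $a\in X_v$. These sets have at most $x^2$ elements in total. After renaming the elements, the question has $\Oh(k^4\log k)$ bits. It is a question in $\NP$, so by Observation~\ref{obs:np} one query of size $k^{\Oh(1)}$ answers it.

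After $x$ queries we know $P$, and $\alpha(G)=|P|$ by Lemma~\ref{lem:count}.
\end{proof}

\begin{corollary}\label{cor:nocomp}
\IS on $\cke$ has an oracle communication protocol of cost $k^{\Oh(1)}$. No NP-hard language OR-cross-composes into it unless $\coNP\subseteq\NP/\poly$.
\end{corollary}

\begin{proof}
The protocol sends the queries of Theorem~\ref{thm:turing}. Suppose that $L$ has an OR-cross-composition. Given $p$ strings of length at most $s$, we split them into equivalence classes, compose each class and run the protocol on each result. The cost is $(s+\log p)^{\Oh(1)}$, which is $\Oh(p)$ when $p=s^c$ for a large constant $c$. By Proposition~\ref{prop:dvm}, $L\in\coNP/\poly$.
\end{proof}

\section{Subexponential kernel for Independent Set}\label{sec:kernel}

The queries in Theorem~\ref{thm:turing} are adaptive, and the algorithm consults the whole graph between two of them. To obtain a kernel, we solve the easy part of the graph in advance and tabulate what remains.

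\begin{theorem}\label{thm:kernel}
\IS on $\cke$ admits a kernel of size $2^{\Oh(k^{1/3}\log k)}$.
\end{theorem}

The tables are described in Subsection~\ref{sec:tech} and assembled into a kernel in Subsection~\ref{sec:compr}.

\subsection{Technical lemmas}\label{sec:tech}

Let $\tau=\lceil k^{2/3}\rceil$ and $t=\lfloor k^{1/3}\rfloor$. A vertex $v$ is \emph{light} if $\fillin(G[C_v])\le\tau$, and \emph{heavy} otherwise. Ancestors of heavy vertices are heavy. The vertices of an antichain have disjoint sets of descendants, so Observation~\ref{obs:additive} gives the following.

\begin{observation}\label{obs:antichain}
Every antichain of heavy vertices has at most $t$ elements.
\end{observation}

Let $P^{\circ}$ be the set of light critical vertices. For a heavy vertex $v$, let $h(v)$ be the number of heavy critical vertices in $C_v$. For a set $W$ we write $h(W)=\sum_{w\in W}h(w)$, and similarly for other functions. For a closed set $D$, let $\tp(D)$ be the set of its heavy topmost vertices. Every heavy vertex of $D$ is a descendant of exactly one vertex of $\tp(D)$. So Lemma~\ref{lem:count} gives
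\begin{equation}\label{eq:split}
\alpha(G[D])=|P^{\circ}\cap D|+h(\tp(D)).
\end{equation}
Substitute this into \eqref{eq:alpha} and subtract $|P^\circ\cap C_v|$. For every heavy $v$ we obtain
\begin{equation}\label{eq:h}
h(v)=\max\Big\{h(\tp(C_v\setminus\{v\})),\ \max_S\big(|S|-|P^{\circ}\cap C_v\cap N_H[S]|+h(\tp(D(v,S)))\big)\Big\},
\end{equation}
where $S$ ranges over the clusters at $v$.

Let $Z$ be the set of heavy vertices in $X$, and let $\mathcal{Y}$ be the family of all antichains contained in $Z$, including the empty one. By Observation~\ref{obs:antichain}, $|\mathcal{Y}|\le(x+1)^t$. The next lemma expresses every value of $h$ through its unknown values on $Z$.

\begin{lemma}\label{lem:tables}
Given $P^\circ$ and the set of heavy vertices, one can compute in time $(n(x+1)^t)^{\Oh(1)}$, for every heavy vertex $u$, a table $c_u\colon\mathcal{Y}\to\mathbb{Z}\cup\{-\infty\}$ such that
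\[
h(u)=\max_{Y\in\mathcal{Y}}\big(c_u(Y)+h(Y)\big).
\]
Moreover, if $c_u(Y)$ is finite, then $Y\subseteq C_u$ and $|c_u(Y)|\le n|C_u|$.
\end{lemma}

\begin{proof}
We proceed bottom-up. If $u\in Z$, put $c_u(\{u\})=0$ and set all other entries to $-\infty$.

Let $u\notin Z$. Then $\{u\}$ is the only cluster at $u$. By \eqref{eq:h}, $h(u)$ is the maximum of two expressions of the form $\gamma+h(W)$. Here $\gamma$ is a known integer with $|\gamma|\le n$, and $W$ is a known antichain of heavy proper descendants of $u$. Choosing one member of $\mathcal{Y}$ inside each $C_w$, $w\in W$, is the same as choosing one member of $\mathcal{Y}$ inside their union. Hence $\gamma+h(W)=\max_{Y\in\mathcal{Y}}(c(Y)+h(Y))$ for
\[
c(Y)=\begin{cases}\gamma+\sum_{w\in W}c_w(Y\cap C_w)&\text{if }Y\subseteq\bigcup_{w\in W}C_w,\\-\infty&\text{otherwise.}\end{cases}
\]
Let $c_u$ be the entrywise maximum of the two tables obtained in this way. A finite entry has absolute value at most $n+\sum_{w\in W}n|C_w|\le n|C_u|$.
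\end{proof}

Few of the tables have to be kept. Define
\[
U=\tp(V(G))\cup\bigcup_{z\in Z}\big(\tp(C_z\setminus\{z\})\cup\tp(D(z,\{z\}))\big).
\]
By Observation~\ref{obs:antichain}, $|U|\le(2x+1)t$.

\begin{lemma}\label{lem:U}
Let $D$ be one of the sets $V(G)$, $C_z\setminus\{z\}$ and $D(z,S)$, where $z\in Z$ and $S$ is a cluster at $z$. Then $\tp(D)$ is the set of topmost vertices of $U\cap D$.
\end{lemma}

\begin{proof}
All vertices of $U$ are heavy, so every vertex of $U\cap D$ is a descendant of a vertex of $\tp(D)$. It therefore suffices to show that $\tp(D)\subseteq U$. For the first two kinds of sets this holds by definition. Let $u\in\tp(D(z,S))$. By Lemma~\ref{lem:closed}, $u\in\tp(D(a,\{a\}))$ for some $a\in S\subseteq X$. The vertex $a$ is an ancestor of $u$ and hence heavy. So $a\in Z$ and $u\in U$.
\end{proof}

\subsection{Compression}\label{sec:compr}

We now prove Theorem~\ref{thm:kernel}. Let $B=k^{t}$, so that $\log B=\Theta(k^{1/3}\log k)$. If $n\le B$, we return the input. If $n\ge2^k$, then Proposition~\ref{prop:fpt}, applied with parameter $k$, solves the instance in polynomial time, and we return a trivial equivalent instance. Assume from now on that $B<n<2^k$.

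We apply Proposition~\ref{prop:fpt} with parameter $\tau$ to $G[C_v]$ and $G[C_v\setminus\{v\}]$ for every $v$. This identifies the light vertices and the set $P^\circ$. If more than $t$ heavy vertices have no heavy child, then the promise is violated and we stop. Otherwise we compute $U$ and the tables of Lemma~\ref{lem:tables}.

For $z\in Z$ and $a\in X\cap C_z$, let $R_{z,a}=P^\circ\cap C_z\cap N_H[a]$. A cluster $S$ at $z$ is \emph{useful} if $|R_{z,a}|<x$ for all $a\in S$.

\begin{claim}\label{cl:useful}
For $v\in Z$, formula \eqref{eq:h} remains true if $S$ ranges only over the useful clusters.
\end{claim}

\begin{proof}
If $S$ is not useful, then $|S|-|P^\circ\cap C_v\cap N_H[S]|\le0$. Also $h(\tp(D(v,S)))\le h(\tp(C_v\setminus\{v\}))$, since these numbers count the heavy critical vertices in two nested sets. So the term of $S$ does not exceed the first term of \eqref{eq:h}.
\end{proof}

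\paragraph{Construction of the compressed instance.} We output the following data, with the vertices that occur in it renumbered consecutively:
\begin{itemize}
\item the sets $X$, $Z$ and $U$, the graphs $G[X]$ and $H[X\cup U]$, and the ancestor relation on $X\cup U$;
\item the tables $c_u$ for $u\in U$;
\item for $z\in Z$ and $a\in X\cap C_z$, the set $R_{z,a}$ if $|R_{z,a}|<x$, and a special mark otherwise;
\item the numbers $n$ and $\ell'=\ell-|P^\circ|$ in binary.
\end{itemize}
Since $\log n<k$, this takes $(x+1)^t\cdot k^{\Oh(1)}=B^{\Oh(1)}$ bits.

For a function $g\colon Z\to\{0,\dots,n\}$ and $u\in U$, put $\hat g(u)=\max_{Y\in\mathcal{Y}}(c_u(Y)+g(Y))$. The compressed instance asks whether there is a function $g$ such that
\begin{itemize}
\item[(i)] $\hat g(\tp(V(G)))\ge\ell'$, and
\item[(ii)] for every $z\in Z$, either $g(z)\le\hat g(\tp(C_z\setminus\{z\}))$, or some useful cluster $S$ at $z$ satisfies
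\[
g(z)\le|S|-\Big|\bigcup_{a\in S}R_{z,a}\Big|+\hat g(\tp(D(z,S))).
\]
\end{itemize}
By Lemma~\ref{lem:U}, the sets $\tp(\cdot)$ in these conditions lie in $U$ and can be computed from the output data. A witness consists of $g$ and at most one cluster for each $z\in Z$. So the question is in $\NP$.

\begin{claim}\label{cl:equiv}
The compressed instance is a yes-instance if and only if $\alpha(G)\ge\ell$.
\end{claim}

\begin{proof}
By \eqref{eq:split}, $\alpha(G)\ge\ell$ is equivalent to $h(\tp(V(G)))\ge\ell'$. If this holds, let $g$ be the restriction of $h$ to $Z$. Then $\hat g=h$ on $U$ by Lemma~\ref{lem:tables}. So (i) holds, and (ii) follows from Claim~\ref{cl:useful}.

Conversely, let $g$ satisfy (i) and (ii). We show bottom-up that $g(z)\le h(z)$ for $z\in Z$. The conditions in (ii) for $z$ involve $\hat g(u)$ only for proper descendants $u$ of $z$. For such $u$, a finite entry $c_u(Y)$ has $Y\subseteq C_u$, so $g(Y)\le h(Y)$ by induction. Hence $\hat g(u)\le h(u)$, and \eqref{eq:h} gives $g(z)\le h(z)$. It follows that $\hat g\le h$ on all of $U$, and (i) yields $h(\tp(V(G)))\ge\ell'$.
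\end{proof}

\paragraph{Running time evaluation.} Each of the $2n$ calls to Proposition~\ref{prop:fpt} takes time $B^{\Oh(1)}\cdot n^{\Oh(1)}$, because $\sqrt{\tau}\log\tau=\Oh(\log B)$. The same bound holds for Lemma~\ref{lem:tables}. As $B<n$, the total time is polynomial. Finally, Observation~\ref{obs:np} turns the compressed instance into an instance of \IS on $\cke$ of size $B^{\Oh(1)}$. Theorem~\ref{thm:kernel} follows.

\section{Beyond compositions}\label{sec:lower}

By Corollary~\ref{cor:nocomp}, a lower bound for our problem needs a replacement for OR-compositions. We use the following notion.

\begin{definition}\label{def:lookup}
A \emph{lookup reduction} to a parameterized problem $\Pi$ is a polynomial-time algorithm that receives circuits $\varphi_1,\dots,\varphi_r$ of size at most $s$ and an explicitly listed family $\mathcal{F}$ of subsets of $\{1,\dots,r\}$. It outputs an instance of $\Pi$ such that
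\begin{itemize}
\item[(i)] it is a yes-instance if and only if there is $F\in\mathcal{F}$ with $\varphi_i$ satisfiable for all $i\in F$, and
\item[(ii)] its parameter is at most $\kappa(r,s)$, for a fixed polynomial $\kappa$ with nonnegative coefficients.
\end{itemize}
\end{definition}

The parameter may grow polynomially with the number of circuits, so the reduction can encode each circuit separately. Only the family $\mathcal{F}$ must be stored at no cost in the parameter.

\subsection{Technical lemmas}

\begin{lemma}\label{lem:gadget}
\IS on $\cke$ has a lookup reduction with $\kappa(r,s)=\Oh(rs^2)$.
\end{lemma}

\begin{proof}
Transform $\varphi_i$ into an equisatisfiable $3$-CNF formula with $b_i=\Oh(s)$ clauses. Let $J_i$ have one vertex for each occurrence of a literal, with two vertices adjacent if they are in the same clause or contradict each other. Then $\alpha(J_i)\le b_i$, with equality exactly when $\varphi_i$ is satisfiable. We construct $G$ from the disjoint union of $J_1,\dots,J_r$.
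\begin{itemize}
\item For each $i$, add an independent set $A_i$ of $b_i$ vertices, each adjacent to all vertices of $J_i$.
\item Add a clique $Q=\{q_F\mid F\in\mathcal{F}\}$, and make $q_F$ adjacent to all vertices of $A_i$ for each $i\in F$.
\end{itemize}
Let $\ell=1+\sum_ib_i$.

An independent set has at most one vertex in $Q$ and at most $b_i$ vertices in $V(J_i)\cup A_i$. If it has $\ell$ vertices, then it contains some $q_F$ and attains all these bounds. For $i\in F$ it avoids $A_i$, so $\alpha(J_i)=b_i$ and $\varphi_i$ is satisfiable. Conversely, suppose that $\varphi_i$ is satisfiable for all $i$ in some $F\in\mathcal{F}$. Take $q_F$, a maximum independent set of $J_i$ for each $i\in F$, and $A_i$ for each $i\notin F$. This is an independent set of size $\ell$.

Making each set $V(J_i)\cup A_i$ a clique adds $\Oh(rs^2)$ edges. The resulting graph is chordal. Indeed, all vertices of $A_i$ have the same neighbors in $Q$, so listing first the graphs $J_i$, then the sets $A_i$, and then $Q$ gives a perfect elimination ordering.
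\end{proof}

We say that circuits $\varphi_{i,b}$, for $1\le i\le m$ and $b\in\{0,1\}$, \emph{encode} a string $w\in\{0,1\}^m$ if $\varphi_{i,b}$ is satisfiable exactly when $b=w_i$. A compression allows a prover to confine an encoded string to a short list. As in~\cite{Uniform26}, the certificate consists of collisions.

\begin{lemma}\label{lem:list}
Suppose that $\Pi$ has a lookup reduction with parameter bound $\kappa$ and a compression of size $f$. Then there is a polynomial-time algorithm that reads $2m$ circuits $\varphi_{i,b}$ of size at most $s$ together with a certificate, and either rejects or outputs a list of strings from $\{0,1\}^m$. With $L=f(\kappa(2m,s))$, it has the following properties.
\begin{itemize}
\item[(i)] If the circuits encode $w$, then every list that it outputs contains $w$.
\item[(ii)] For arbitrary circuits, some certificate of length $\Oh(mL^2)$ makes it output a list of at most $L$ strings.
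\end{itemize}
\end{lemma}

\begin{proof}
For a string $p$ of length $j\le m$, let $F_p=\{(i,p_i)\mid1\le i\le j\}$. For $T\subseteq\{0,1\}^j$, apply the lookup reduction to the given circuits and the family $\{F_p\mid p\in T\}$. Call the resulting instance $I(T)$, and let $\sigma(T)$ be its compression. Then $\sigma(T)$ has at most $L$ bits.

The algorithm starts with the list containing only the empty string and performs $m$ rounds. In each round it first replaces every string $p$ of the list by $p0$ and $p1$. The certificate then supplies a sequence of pairs $(T,T')$ of distinct subsets of the current list. For each pair, the algorithm rejects if $\sigma(T)\ne\sigma(T')$, and otherwise deletes the symmetric difference of $T$ and $T'$ from the list. After the last round it outputs the list.

Suppose that the circuits encode $w$. For $T\subseteq\{0,1\}^j$, the instance $I(T)$ is a yes-instance exactly when $w_1\cdots w_j\in T$. If $\sigma(T)=\sigma(T')$, then $I(T)$ and $I(T')$ have the same answer, so this prefix belongs to both sets or to neither. It is therefore never deleted, which proves (i).

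There are fewer than $2^{L+1}$ strings of at most $L$ bits. So whenever the list has more than $L$ members, two of its subsets have the same value of $\sigma$, and a deletion is possible. Thus every round can end with at most $L$ strings. It then needs at most $L$ pairs of subsets of a list with at most $2L$ members, and each pair is described by $\Oh(L)$ bits. This proves (ii).
\end{proof}

\subsection{Polynomial kernels}

To apply Lemma~\ref{lem:list}, we need a canonical string associated with a satisfiable circuit. A circuit may have many solutions, but their affine hull over $\mathbb{F}_2$ is unique. Once its dimension is fixed, the bits describing the hull can be encoded by small circuits.

\begin{theorem}\label{thm:lookup}
If a parameterized problem has both a lookup reduction and a polynomial compression, then $\NP=\coNP$.
\end{theorem}

\begin{proof}
We describe polynomial-length certificates for the unsatisfiability of a circuit $\psi$ of size $s$ with $m$ inputs. We identify assignments with points of $\mathbb{F}_2^m$. For a nonempty affine subspace $A$, take the basis in reduced row echelon form of the linear span of $\{(1,w)\mid w\in A\}$, and pad it with zero rows to a square matrix. We call this string of $(m+1)^2$ bits the \emph{code} of $A$. It determines $A$, and it is computable in polynomial time from any set of points with affine hull $A$.

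The verifier maintains a subspace $E\subseteq\mathbb{F}_2^m$ given by at most $m$ linear equations. Initially $E=\mathbb{F}_2^m$. For $0\le d\le m$, $1\le i\le(m+1)^2$ and $b\in\{0,1\}$, let $\varphi^d_{i,b}$ be a circuit that reads $d+1$ points and checks that
\begin{itemize}
\item each point lies in $E$ and satisfies $\psi$,
\item the points are affinely independent, and
\item bit $i$ of the code of their affine hull is $b$.
\end{itemize}
The size of these circuits is bounded by a fixed polynomial in $s$. So the number $L$ of Lemma~\ref{lem:list} is bounded by a fixed polynomial $q(s)$, whatever $E$ is. Let $N=(m+1)q(s)$. The verifier repeats the following steps.
\begin{enumerate}
\item For each $d$, run the algorithm of Lemma~\ref{lem:list} on the circuits $\varphi^d_{i,b}$, using the next part of the certificate. Reject unless it outputs a list of at most $q(s)$ strings. The \emph{candidates} are the affine subspaces of $E$ whose codes appear in the lists. There are at most $N$ candidates.
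\item Call a candidate \emph{small} if it has at most $N$ points, and \emph{large} otherwise. Evaluate $\psi$ on all points of the small candidates, and reject if one of them satisfies $\psi$.
\item If there is no large candidate, accept. Otherwise read a linear form $\lambda$ from the certificate. Reject if $\lambda$ is constant on some large candidate, and otherwise replace $E$ by $\{w\in E\mid\lambda(w)=0\}$.
\end{enumerate}
Since the candidates lie in $E$, every replacement lowers the dimension of $E$. There are at most $m+1$ iterations, and each takes polynomial time.

Let $\psi$ be unsatisfiable. Step~1 can be passed by Lemma~\ref{lem:list}(ii), and Step~2 never rejects. A uniformly random linear form is constant on a candidate $A$ with probability $1/|A|$, which is less than $1/N$ when $A$ is large. By the union bound, a suitable $\lambda$ exists in Step~3. So a certificate of polynomial length is accepted.

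Let $\psi$ be satisfiable. We show that, until the verifier rejects, $E$ contains a solution and the verifier does not accept. Suppose that $E$ contains a solution at the start of an iteration. Let $A$ be the affine hull of all solutions in $E$, and let $d$ be its dimension. There are $d+1$ affinely independent solutions in $E$, and any such solutions have affine hull $A$. So the circuits $\varphi^d_{i,b}$ encode the code of $A$, and $A$ is a candidate by Lemma~\ref{lem:list}(i). If $A$ is small, Step~2 rejects. If $A$ is large, the verifier does not accept in Step~3, and it continues only if $\lambda$ is not constant on $A$. In that case $\lambda$ is not constant on the solutions in $E$ either. Hence it takes the value $0$ on one of them, and the new subspace contains a solution.

Thus unsatisfiability of circuits is in $\NP$.
\end{proof}

\begin{theorem}\label{thm:nopoly}
Unless $\NP=\coNP$, none of the unweighted problems \IS, \textnormal{\textsc{Vertex Cover}}, \textnormal{\textsc{Feedback Vertex Set}} and \textnormal{\textsc{Odd Cycle Transversal}} on $\cke$ has a kernel, or a compression, of size polynomial in $k$.
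\end{theorem}

\begin{proof}
For \IS, combine Lemma~\ref{lem:gadget} and Theorem~\ref{thm:lookup}. \textsc{Vertex Cover} is the same problem with $n-\ell$ in place of $\ell$. For the other two problems, obtain $G'$ from $G$ by adding, for each edge $uv$, a new vertex adjacent to $u$ and $v$. The new vertices can be placed first in a perfect elimination ordering, so $\fillin(G')\le\fillin(G)$. Deleting a vertex cover of $G$ from $G'$ leaves a forest. A set that meets all new triangles yields a vertex cover of $G$ that is no larger. So both optima for $G'$ equal the vertex cover number of $G$.
\end{proof}

\subsection{Subexponential kernels}

The proof of Theorem~\ref{thm:lookup} enlarges the circuits polynomially. To reach the exponent $1/3$, we may lose only a constant factor. We achieve this with the isolation technique of Valiant and Vazirani~\cite{ValiantV86}.

\begin{theorem}\label{thm:exp}
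There is a constant $c$ such that if \IS on $\cke$ has a compression of size $f$, then unsatisfiability has Arthur--Merlin proofs of length $\Oh(s^2f(cs^3)^2)$.
\end{theorem}

\begin{proof}
Let $\psi$ have size $s$ and $m\le s$ inputs. Using Proposition~\ref{prop:hash}, with two input bits fixed to zero, sample a pairwise independent function $\eta\colon\{0,1\}^m\to\{0,1\}^{m+2}$. For $2\le j\le m+2$, let $\chi_j(w)$ check that $\psi(w)=1$ and that the first $j$ bits of $\eta(w)$ are zero. These circuits have size $\Oh(s)$.

Suppose that $\psi$ has $M\ge1$ solutions, and choose $j$ with $1/4\le M2^{-j}\le1/2$. By pairwise independence, $\chi_j$ has exactly one solution with probability at least $M2^{-j}(1-(M-1)2^{-j})\ge1/8$. The verifier uses its random string to sample nine independent functions $\eta$, and so obtains $9(m+1)$ circuits. If $\psi$ is satisfiable, then with probability at least $1-(7/8)^9>2/3$ one of them has exactly one solution.

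For each of these circuits $\chi$, let $\varphi_{i,b}(w)$ check that $\chi(w)=1$ and $w_i=b$. The proof supplies a certificate for the algorithm of Lemma~\ref{lem:list}, which is run on these $2m$ circuits with the reduction of Lemma~\ref{lem:gadget}. The verifier accepts if every run outputs a list and no listed string satisfies $\psi$.

The parameter in these runs is $\Oh(ms^2)$, hence at most $cs^3$ for a constant $c$. If $\psi$ is unsatisfiable, Lemma~\ref{lem:list}(ii) gives an accepted proof of length $\Oh(m^2f(cs^3)^2)$. If some $\chi$ has exactly one solution $w$, then its circuits $\varphi_{i,b}$ encode $w$. By Lemma~\ref{lem:list}(i), the corresponding run either rejects or lists $w$, and no proof is accepted.
\end{proof}

\begin{corollary}\label{cor:tight}
Assume that there is no $\delta>0$ for which unsatisfiability has Arthur--Merlin proofs of length $2^{\Oh(s^{1-\delta})}$. Then, for every $0<\varepsilon<1/3$, \IS on $\cke$
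\begin{itemize}
\item has a kernel of size $2^{\Oh(k^{1/3}\log k)}$, but no compression of size $2^{\Oh(k^{1/3-\varepsilon})}$;
\item is solvable in time $2^{\Oh(k^{1/2}\log k)}\cdot n^{\Oh(1)}$, but not in time $2^{\Oh(k^{1/2-\varepsilon})}\cdot n^{\Oh(1)}$.
\end{itemize}
\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{thm:kernel} and Proposition~\ref{prop:fpt}. By Theorem~\ref{thm:exp}, the smaller compression would give proofs of length $2^{\Oh(s^{1-3\varepsilon})}$. The time bound follows the observation made in~\cite{FominG21}: by Lemma~\ref{lem:gadget} with $r=1$, the faster algorithm would decide satisfiability in time $2^{\Oh(s^{1-2\varepsilon})}$. A verifier could run it when given a blank proof of that length.
\end{proof}

The assumption of Corollary~\ref{cor:tight} is not the Exponential Time Hypothesis, which we do not use (see~\cite{IPW26} on its status). It concerns Arthur--Merlin proofs, and it allows any saving of a factor $s^{o(1)}$ in the exponent.

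\section{Conclusion}\label{sec:concl}

\IS on $\cke$ behaves differently under three basic measures. An algorithm with an oracle needs to send only $k^{\Oh(1)}$ bits. Under the assumption of Corollary~\ref{cor:tight}, a kernel needs $2^{k^{1/3\pm o(1)}}$ bits, and an algorithm without an oracle needs time $2^{k^{1/2\pm o(1)}}\cdot n^{\Oh(1)}$. In particular, a Turing kernel with few queries does not indicate that a polynomial kernel exists. Since Theorem~\ref{thm:lookup} applies to arbitrary parameterized problems, lookup reductions are worth trying on other problems for which compositions have not been found.

Several questions remain. The bounds of Theorems~\ref{thm:kernel} and~\ref{thm:exp} leave a factor of $\log k$ in the exponent undetermined. Corollary~\ref{cor:nocomp} excludes OR-compositions, and we have not proved the corresponding statement for AND-compositions. Finally, our upper bounds depend on the greedy algorithm for independent sets. Do \textsc{Feedback Vertex Set} and \textsc{Odd Cycle Transversal} have polynomial Turing kernels on $\cke$, and what are their optimal kernel sizes?

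\end{document}
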